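\documentclass[amsmath,amssymb]{revtex4}

\begin{document}

\title{VBS/CFT Correspondence and Lee-Yang Tensor Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Numerical work indicates that the reduced density matrix of a two-dimensional valence bond solid (VBS) is a thermal state of a critical spin chain. We prove that this chain is gapless for the square-lattice AKLT state on a cylinder. Its ground state is a unique singlet, and at each small momentum $q$ it has a triplet level of energy $O(|q|)$. The singlet-triplet gap is therefore $O(1/L)$ for circumference $L$, uniformly in the length of the cylinder. The spin fluctuations of the ground state diverge logarithmically, with at least the coefficient predicted by the $SU(2)_1$ conformal field theory (CFT). Neither a bulk gap nor locality of the entanglement Hamiltonian is assumed. The proof rests on the Lee-Yang property of the VBS tensor network.
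\end{abstract}
\maketitle

A state with short-range correlations can carry a critical system of lower dimension in its entanglement. The entanglement spectrum makes this system visible~\cite{LiHaldane}, and tensor networks identify its degrees of freedom with the bonds that cross the cut~\cite{Cirac}. The resulting Hamiltonian is the logarithm of a contracted network, so even its most basic low-energy properties are hard to establish.

The standard example is the VBS state of Affleck, Kennedy, Lieb and Tasaki (AKLT)~\cite{AKLT} on the square lattice. Katsura \emph{et al.} wrote its reduced density matrix as a thermal state of a spin-1/2 chain~\cite{Katsura}. Cirac \emph{et al.}~\cite{Cirac} and Lou \emph{et al.}~\cite{Lou} found numerically that this chain resembles the Heisenberg antiferromagnet, with a linear triplet branch and central charge close to one. Matsueda explained this VBS/CFT correspondence phenomenologically, by reading the thermofield double of a chain as a two-dimensional network~\cite{Matsueda}. There the critical chain is an input, so the argument does not decide whether a given VBS state produces one. Rigorous work on boundary states has mainly concerned bulk properties~\cite{KLP,Kastoryano,JNY}. The Lieb-Schultz-Mattis theorem~\cite{LSM} has been applied to entanglement Hamiltonians~\cite{Zhou}, but this route leaves two difficulties. It needs locality, which can fail~\cite{Tzeng}. It also allows a dimerized chain with a spin gap~\cite{LSM,AN}. To our knowledge, gaplessness has not been proved for the square-lattice VBS state.

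In this report we overcome both difficulties with one observation: the VBS network consists of Lee-Yang tensors. This fixes the sign of a twist expectation value, which forces large spin fluctuations. It also makes the bulk insensitive to the state on the cut, which gives a sum rule that replaces locality.

Let $L\ge4$ be even and $M\ge1$. Consider the cylinder of sites $(x,h)$ with $x\in\mathbb Z_L$ and $1-M\le h\le M$. The VBS state is obtained by placing a singlet of two virtual spins 1/2 on each edge and symmetrizing the virtual spins at each site. Let $A$ be the half $h\ge1$. The $L$ cut edges end on virtual spins $\mathbf S_x$ at the sites $(x,1)$. Let $V$ map a state of these spins to the VBS state of $A$ with that boundary condition, and put $\Gamma=V^\dagger V/\|V\|^2$. In spin coherent states~\cite{AAH,Katsura},
\begin{equation}
\Gamma\propto\int\prod_{v\in A}d\Omega_v\prod_{\langle uv\rangle\subset A}(1+\Omega_u\cdot\Omega_v)\bigotimes_x\bigl(1+2(-1)^x\,\Omega_{(x,1)}\cdot\mathbf S_x\bigr),
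\label{gram}
\end{equation}
where $d\Omega$ is the uniform probability measure on the unit sphere. The matrix $\Gamma$ is real, positive definite, and invariant under spin rotations and translations. On its support, the reduced density matrix of $A$ is unitarily equivalent to~\cite{Katsura,Lou}
\begin{equation}
\frac{\Gamma^2}{{\rm Tr}\,\Gamma^2}=\frac{e^{-K}}{{\rm Tr}\,e^{-K}},\qquad K=-2\ln\Gamma .
\end{equation}
Thus $K$ is the entanglement Hamiltonian, with its lowest level shifted to zero.

Let $\psi$ be the normalized ground state of $K$, and measure momenta relative to that of $\psi$. Write $S^z(f)=\sum_xf_xS^z_x$, and define
\begin{equation}
G(r)=\langle\psi|S^z_0S^z_r|\psi\rangle,\qquad
\mathcal S(q)=\sum_{r\in\mathbb Z_L}e^{iqr}G(r),\qquad
F(\ell)=\Bigl\|\sum_{x=1}^{\ell}S^z_x\psi\Bigr\|^2 .
\end{equation}
Momenta lie in $(2\pi/L)\mathbb Z$ and satisfy $0<|q|\le\pi$. The symbols $C$ and $c$ denote positive constants that may change from line to line. No constant depends on $L$ or $M$.

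\medskip\noindent\textbf{Theorem.}
\emph{(a) The ground state of $K$ is unique and is a singlet. The lowest level of total spin $S$ increases strictly with $S$ and has momentum $\pi S$.}

\emph{(b) For every $q$ there is a spin-1 level $\xi$ of $K$ with momentum $q$ such that $1-e^{-\xi/2}\le C|q|$. In particular, the singlet-triplet gap is at most $C/L$ for all $L$ above an absolute constant.}

\emph{(c) The ground state satisfies}
\begin{equation}
\mathcal S(2\pi/L)\ge\frac1{2L},\qquad \mathcal S(q)\ge c|q|,\qquad
\frac1L\sum_{\ell=1}^LF(\ell)\ge\frac{\ln L}{2\pi^2}-C .
\label{fluct}
\end{equation}

We first describe the network and prove (a). Apply $i\sigma^y$ to all virtual spins at the sites with $x+h$ even. Each singlet becomes $|00\rangle+|11\rangle$ up to a constant, and $S^z_x=(-1)^x(\frac12-k_x)$ with $k_x\in\{0,1\}$. In $V^\dagger V$ each edge carries a ket bit and a bra bit. A site of degree $d$ carries the symmetrizer
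\begin{equation}
W(k,b)=\delta_{|k|,|b|}\Big/\binom d{|k|},\qquad k,b\in\{0,1\}^d ,
\end{equation}
where $|k|$ is the number of ones. For $\Lambda\subset A$, call an edge with exactly one end in $\Lambda$ a \emph{leg} of $\Lambda$. Let $T_\Lambda$ be the tensor on the legs obtained by contracting the tensors $W$ in $\Lambda$. Then $\Gamma\propto T_A$.

We also have $W\propto\int d\Omega\,\Pi(\Omega)^{\otimes d}$ with $\Pi=(1+\Omega\cdot\sigma)/2$, and we use the transpose of $\Pi$ on the rotated sites. An internal edge then gives the factor $(1+\Omega_u\cdot\Omega_v)/2$, which reproduces Eq.~(\ref{gram}). A leg with bits $(0,0)$ gives $(1+\Omega^z)/2$, and a leg with bits $(1,1)$ gives $(1-\Omega^z)/2$.

Part (a) follows as in the Lieb-Mattis argument~\cite{LM}. The entries of $T_A$ are nonnegative. The entry that exchanges antiparallel neighbors, for which $k_x=k_{x+1}$, is positive: put the bits $(1-k_x,k_x)$ on the edge between their sites and $(0,0)$ on all other internal edges. By the Perron-Frobenius theorem, each sector $S^z_{\rm tot}=m\ge0$ has a unique leading eigenvector, and its entries are positive. It overlaps the product of $L/2-m$ nearest-neighbor singlets and $2m$ up spins, so its total spin is $m$. Every multiplet of higher spin also meets this sector, which gives the strict ordering. In the original basis the sign of an amplitude is the parity of the number of down spins on odd sites. Translation therefore multiplies the eigenvector by $(-1)^{L/2-m}$. This proves (a). By uniqueness, $\psi(k)\ge0$ is also invariant under the reflection $x\to-x$.

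A tensor $T$ with binary indices is called \emph{Lee-Yang} (LY) if its generating polynomial $\sum_\kappa T(\kappa)\prod_iz_i^{\kappa_i}$ has no zero with all $|z_i|<1$. This property is preserved by tensor products, by identifying two indices, by summing over an index, and by limits, as long as the result is nonzero~\cite{Asano,Wong}. The proviso always holds below, because our tensors are nonnegative and positive at $\kappa=0$. An LY tensor obeys
\begin{equation}
|T(\kappa)|\le|T(0)| .
\label{coef}
\end{equation}
To see this, set $z_i=z\kappa_i$ and consider the product of the roots in $z$.

The tensor $W$ is LY. Its polynomial is symmetric and multi-affine in the ket variables and in the bra variables, and on the diagonal it equals $(1+zw)^d$. By the Grace-Walsh-Szeg\H{o} theorem~\cite{Wagner}, any value that a symmetric multi-affine polynomial takes on a polydisc is also taken on its diagonal, so there is no zero. Hence every $T_\Lambda$ is LY. The vector $|k=0\rangle$ is LY and has $S^z_{\rm tot}=0$, so $\psi\propto\lim_n\Gamma^n|0\rangle$ is LY. Identifying the indices of two copies shows that the probability distribution $\psi(k)^2$ is LY as well.

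The first consequence concerns the twist operator $U$ of Ref.~\cite{LSM}. Nakamura and Voit used the sign of $\langle U^2\rangle$ to distinguish gapless from dimerized chains~\cite{NV}. We fix this sign by a continuity argument of the kind used for the Griffiths inequality in Ref.~\cite{Wong}.

\medskip\noindent\textbf{Lemma 1.}
\emph{Suppose that $|u_x|=1$, $u_{-x}=\bar u_x$, $u_0=1$ and $u_{L/2}=-1$. Then $\|S^z(u)\psi\|^2\ge1/2$.}

\emph{Proof.} Write $u_x=e^{i\theta_x}$ and $U=e^{iS^z(\theta)}$. Since $\prod_xu_x^{(-1)^x}=-1$, we have
\[
\langle\psi|U^2|\psi\rangle=-P(z),\qquad z_x=u_x^{-2(-1)^x},
\]
where $P$ is the generating polynomial of $\psi^2$. For $0\le t<1$, the number $P(tz)$ is real by reflection symmetry and nonzero by the LY property. It is positive at $t=0$. Hence $\langle\psi|U^2|\psi\rangle\le0$.

The rotation $e^{i\pi S^x_{\rm tot}}$ fixes $\psi$ and conjugates $U$ to $U^{-1}$. Its expectation value in $U\psi$ is therefore nonpositive. On states of spin $S$ with $S^z_{\rm tot}=0$ it acts as $(-1)^S$. At least half of the weight of $U\psi$ thus has odd spin, and so $S(S+1)\ge2$. It follows that
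\[
1\le\langle U\psi|\mathbf S_{\rm tot}^2|U\psi\rangle=\Bigl\|\sum_x\bar u_xS^+_x\psi\Bigr\|^2=2\|S^z(u)\psi\|^2 .
\]
The last step uses that $\psi$ is a real singlet. $\square$
\medskip

We now prove (c). Put $s_m=L\,\mathcal S(2\pi m/L)$. Then $s_0=0$, $s_m=s_{L-m}\ge0$ and $\sum_ms_m=L^2/4$. If $f_x=\sum_m\hat f_m\omega^{mx}$ with $\omega=e^{2\pi i/L}$, then $\|S^z(f)\psi\|^2=\sum_m|\hat f_m|^2s_m$. Lemma 1 with $u_x=\omega^x$ gives $s_1\ge1/2$, the first inequality in Eq.~(\ref{fluct}).

Shorter scales are reached by the M\"obius maps $u_x=(\omega^x-a)/(1-a\omega^x)$ with $a=e^{-\tau/2}$ and $\tau>0$. For $1\le m<L$ their Fourier coefficients are $(1-a^2)a^{m-1}/(1-a^L)$. Lemma 1 becomes
\begin{equation}
\sum_{m=1}^{L-1}e^{-\tau m}s_m\ge\frac{(1-e^{-\tau L/2})^2}{8\sinh^2(\tau/2)} .
\label{abel}
\end{equation}
Multiply by $\tau$ and integrate over $\tau>0$, keeping only $1/L\le\tau\le1$ on the right. This gives $\sum_ms_m/m^2\ge\frac12\ln L-C$. Since $\pi^2/\sin^2\pi t\ge t^{-2}+(1-t)^{-2}$ for $0<t<1$,
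\[
\frac1L\sum_{\ell=1}^LF(\ell)=\sum_{m=1}^{L-1}\frac{s_m}{2L^2\sin^2(\pi m/L)}\ge\frac1{\pi^2}\sum_{m=1}^{L-1}\frac{s_m}{m^2}.
\]
This proves the third inequality.

For the pointwise bound we use reflection positivity~\cite{FILS}. Let $G_n(r)={\rm Tr}(\Gamma^nS^z_0S^z_r)/{\rm Tr}\,\Gamma^n$, which tends to $G(r)$ as $n\to\infty$. Contract this thermal network column by column. A column is a real symmetric matrix $X$, because $W$ is symmetric under exchange of its left and right edges. A column with $1-2k_x$ inserted is a real symmetric matrix $X'$. For $1\le r<L$,
\[
-4G_n(r)=(-1)^{r-1}\,{\rm Tr}\bigl(X'X^{r-1}X'X^{L-r-1}\bigr)\big/{\rm Tr}\,X^L .
\]
Diagonalize $X$ and recall that $L$ is even. Then $-G_n(r)$ is a nonnegative combination of the functions $\mu^{r-1}$ and $\mu^{L-r-1}$ with $\mu\in[-1,1]$. Since $\mathcal S(q)=-\sum_rG(r)(1-\cos qr)$, the structure factor is a limit of nonnegative combinations of
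\[
\sum_{r=1}^{L-1}\mu^{r-1}(1-\cos qr)=\frac{(1-\mu^L)(1+\mu)}{1-\mu}\,\frac{1-\cos q}{1-2\mu\cos q+\mu^2},\qquad|\mu|<1 .
\]
Each of these functions increases on $[0,\pi]$. On $[0,\pi/2]$ the last denominator increases if $\mu\ge0$, and it varies by at most a factor of two if $\mu<0$. Therefore
\[
s_j\le s_m\quad(j\le m\le L/2),\qquad s_j\le2(j/m)^2s_m\quad(m\le j\le L/4).
\]
Insert these bounds in Eq.~(\ref{abel}) with $\tau=1/m$ and $m\le L/4$. We obtain
\[
m^2/3\le Cms_m+(L^2/4)\,e^{-L/4m}.
\]
Hence $s_m\ge cm$ for $m\le\epsilon L$, where $\epsilon$ is a small absolute constant. Monotonicity and $s_1\ge1/2$ extend this to all $m\le L/2$. This completes (c).

To turn large fluctuations into low levels, we must show that a slow twist of the cut costs little, however deep the bulk is. Let $d$ be the $\ell^\infty$ distance on the cylinder. For $\Lambda\subset A$, let $\mathbb P^+_\Lambda$ be the law of unit vectors on $\Lambda$ with a factor $1+\Omega_u\cdot\Omega_v$ for each internal edge and $1+\Omega^z$ for each leg. Write $\mathbb E^+_\Lambda$ for its expectation. The next lemma uses the path expansion of Kennedy, Lieb and Tasaki~\cite{KLT}.

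\medskip\noindent\textbf{Lemma 2.}
\emph{(i) We have $0\le\mathbb E^+_\Lambda\,\Omega^y_u\Omega^y_v\le Ce^{-c\,d(u,v)}$.}

\emph{(ii) Divide the legs of $\Lambda$ into $n$ inner and $n'$ outer ones. Suppose that every path in $\Lambda$ from an inner to an outer leg visits at least $R$ sites. Write the inner bits first, and let $\mathbf 1$ denote all ones. Then}
\[
\delta:=1-T_\Lambda(\mathbf 1,0)/T_\Lambda(0,0)\le Cne^{-cR}.
\]

\emph{Proof.} Expand the product of edge and leg factors. Odd moments on the sphere vanish, and
\[
\int d\Omega\,\Omega^{a_1}\cdots\Omega^{a_{2j}}=\frac1{(2j+1)!!}\sum_{\rm pairings}\ \prod_{\{i,i'\}}\delta_{a_ia_{i'}} .
\]
A term is thus a set of edges and legs, with a pairing of the $2j_v$ chosen ones at each site $v$. It splits into closed loops and paths from leg to leg, and its weight is $3^{\#{\rm loops}}\prod_v1/(2j_v+1)!!$. Erasing a given path that makes $t$ passages through sites is an injective operation, and it multiplies the weight by at least $3^t$. The terms containing that path therefore carry at most a fraction $3^{-t}$ of the total weight.

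A path uses no edge twice. Of the 81 non-backtracking continuations by four steps, two go round a plaquette and repeat the last edge. So at most $C\,79^{t/4}$ paths with $t$ passages start at a given site, and $79^{1/4}<3$.

In (i), the two insertions act as additional legs. They can only be joined to each other, because the $y$ and $z$ axes are orthogonal. Erasing the joining path leaves a term of the denominator, and summing over paths gives the bound. In (ii), changing the inner factors to $1-\Omega^z$ changes the sign only of terms that contain a path from an inner to an outer leg. Summing over these paths bounds $\delta$. $\square$
\medskip

The state $\psi$ does not give a positive path expansion. The LY property lets us compare it with the boundary condition of Lemma 2.

\medskip\noindent\textbf{Lemma 3.}
\emph{In the setting of Lemma 2(ii), let $Q$ be a nonnegative LY tensor on the outer legs. Let $p$ be the contraction of $T_\Lambda$ with $Q$, normalized by $p_0=1$, and put $p^+_\kappa=T_\Lambda(\kappa,0)/T_\Lambda(0,0)$. Then}
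\[
\max_\kappa|p_\kappa-p^+_\kappa|\le C^n(1+n')\,e^{-cR}.
\]

\emph{Proof.} Interpolate between $p^+=p(0)$ and $p=p(1)$ by
\[
p_\kappa(\zeta)=\frac{\sum_{\kappa'}T_\Lambda(\kappa,\kappa')Q(\kappa')\zeta^{|\kappa'|}}{\sum_{\kappa'}T_\Lambda(0,\kappa')Q(\kappa')\zeta^{|\kappa'|}} .
\]
The tensor $T_\Lambda(\kappa,\kappa')Q(\kappa')$ is LY. For $|\zeta|<1$, the tensor $p(\zeta)$ is therefore LY and holomorphic in $\zeta$, and $|p_\kappa(\zeta)|\le1$ by Eq.~(\ref{coef}).

Fix $\zeta$. Let $P$ be the generating polynomial of $p(\zeta)$, in $2n$ variables, and let $P^*$ be that of the tensor $\overline{p_{\mathbf 1-\kappa}}$. Suppose first that $P$ has no zero on the closed polydisc. Then $\phi=P^*/P$ is holomorphic there, has modulus one on the torus, and has mean $\phi(0)=\overline{p_{\mathbf 1}}$. The mean of $|\phi-1|^2$ on the torus is thus $2(1-{\rm Re}\,p_{\mathbf 1})$. Since $|P|\le4^n$, Parseval's identity gives
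\begin{equation}
\sum_\kappa\bigl|\overline{p_{\mathbf 1-\kappa}(\zeta)}-p_\kappa(\zeta)\bigr|^2\le2\cdot16^n\bigl(1-{\rm Re}\,p_{\mathbf 1}(\zeta)\bigr).
\label{selfinv}
\end{equation}
The general case follows by replacing $P(z)$ with $P(tz)$ and letting $t\uparrow1$.

Average Eq.~(\ref{selfinv}) over a circle $|\zeta|=t$. The right side becomes $2\cdot16^n\delta$. On the left, the conjugated term has no positive frequencies. The Taylor coefficients of $p_\kappa(\zeta)$ of positive order therefore have square sum at most $2\cdot16^n\delta$. By the Cauchy-Schwarz inequality, for $0<\eta\le1$,
\[
|p_\kappa(1-\eta)-p_\kappa(0)|\le4^n\sqrt{2\delta/\eta}.
\]
Passing from $\zeta=1$ to $\zeta=1-\eta$ multiplies each nonnegative term of the numerator and denominator by a factor in $[(1-\eta)^{2n'},1]$. Since $p_\kappa\le1$, this gives $|p_\kappa(1)-p_\kappa(1-\eta)|\le2n'\eta$. Choose $\eta=\delta^{1/3}$, or let $\eta\to0$ if $\delta=0$, and apply Lemma 2(ii). $\square$
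\medskip

We can now prove the sum rule. A plain Mermin-Wagner estimate~\cite{MW} would give a constant proportional to $M$. We show that the contribution of row $h$ is summable in $h$.

\medskip\noindent\textbf{Lemma 4.}
\emph{For every real function $f$ on $\mathbb Z_L$,}
\begin{equation}
\langle\psi|S^z(f)(1-\Gamma)S^z(f)|\psi\rangle\le C\sum_x(f_{x+1}-f_x)^2 .
\label{fsum}
\end{equation}

\emph{Proof.} The expectation value in $\psi$ of the integrand of Eq.~(\ref{gram}) is nonnegative. It defines a probability law $\mathbb P$ for the vectors $\Omega_v$, with expectation $\mathbb E$. For a horizontal edge $e$ from $u=(x,h)$ to $v=(x+1,h)$, put $g_e=g_x=f_{x+1}-f_x$. Let $Z(\alpha)$ be the normalizing integral of $\mathbb P$ after $\Omega_v$ is rotated about $z$ by the angle $\alpha_e$ in the factor of each such edge. Rotating the integration variables of column $x$ through the angle $af_x$ shows that
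\[
\langle\psi|e^{iaS^z(f)}\Gamma e^{-iaS^z(f)}|\psi\rangle=Z(\pm ag)/Z(0),
\]
where the sign depends only on the orientation convention. Differentiating twice, we find that twice the left side of Eq.~(\ref{fsum}) equals $\sum_{e,e'}g_eg_{e'}D(e,e')$. Here $D(e,e')=-\partial_e\partial_{e'}Z(0)/Z(0)$, that is,
\[
D(e,e)=\mathbb E\,\frac{\Omega^x_u\Omega^x_v+\Omega^y_u\Omega^y_v}{1+\Omega_u\cdot\Omega_v},\qquad
D(e,e')=-\mathbb E\,J_eJ_{e'}\ \ (e\ne e'),\qquad
J_e=\frac{(\Omega_u\times\Omega_v)^z}{1+\Omega_u\cdot\Omega_v}.
\]

In all laws used here, the conditional density of $\Omega_u$ given the other vectors is a normalized nonnegative polynomial of degree at most four. Norms on a finite-dimensional space are equivalent, so this density is at most $C$. For a neighbor $v$ it contains the factor $1+\Omega_u\cdot\Omega_v$, and for the same reason it is at most $C(1+\Omega_u\cdot\Omega_v)$. Since $J_e^2\le2/(1+\Omega_u\cdot\Omega_v)$, we obtain $\mathbb E|J_e|^3\le C$. All integrands in $D$ also have absolute expectation at most $C$.

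For an edge $e$ in row $h$, put $r=r_e=\lceil\sqrt h\,\rceil$. Let $B_e(t)$ be the set of sites of $A$ within distance $t$ of its left end. Call $e$ \emph{deep} if $h$ exceeds a large absolute constant. For deep $e$, let $\tilde J_e$ be the conditional expectation of $J_e$ given the vectors outside $B_e(r)$. It depends only on the vectors in $B_e(r+1)$. For the other edges put $\tilde J_e=J_e$.

Call $e$ and $e'$ \emph{near}, written $e\sim e'$, if their left ends are within distance $r_e+r_{e'}+2$. This implies $r_{e'}\le r_e+2$, so at most $Cr^2$ edges are near $e$. If $e$ and $e'$ are not near, conditioning twice gives $D(e,e')=-\mathbb E\tilde J_e\tilde J_{e'}$. Therefore
\begin{equation}
\sum_{e,e'}g_eg_{e'}D(e,e')=\sum_{e\sim e'}g_eg_{e'}\bigl[D(e,e')+\mathbb E\tilde J_e\tilde J_{e'}\bigr]-\mathbb E\Bigl(\sum_eg_e\tilde J_e\Bigr)^2 .
\label{split}
\end{equation}
The last term can be dropped. It suffices to show, for $e$ in column $x$ and row $h$, that
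\begin{equation}
\Bigl|\sum_{e'\sim e}g_{e'}\bigl[D(e,e')+\mathbb E\tilde J_e\tilde J_{e'}\bigr]\Bigr|\le Ce^{-c\sqrt h}\max_{|x'-x|\le6h}|g_{x'}| .
\label{row}
\end{equation}
Indeed, Eq.~(\ref{split}) is then at most $C\sum_hhe^{-c\sqrt h}\sum_xg_x^2$. For edges that are not deep, Eq.~(\ref{row}) follows from the moment bounds. Fix a deep edge $e$, and put $B=B_e(3r)$, $\Lambda=B_e(h-2)$ and $\mathbb P^+=\mathbb P^+_\Lambda$. The box $B$ contains all edges near $e$. We proceed in three steps.

First we compare $\mathbb P$ with $\mathbb P^+$ on $B$. Apply Lemma 3 to $\Lambda\setminus B$, taking the legs of $B$ as inner legs. Take for $Q$ the contraction of $T_{A\setminus\Lambda}$ with $\psi\otimes\psi$. Here $n\le Cr$, $n'\le Ch$ and $R\ge h/2$. The marginal density of $\mathbb P$ on $B$ is proportional to the product of the edge factors in $B$ and the function
\[
\Xi(\Omega)=\sum_\kappa p_\kappa\prod_{i=1}^n\Pi(\Omega_{v_i})_{\kappa_i}.
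\]
In this formula leg $i$ joins $v_i\in B$ to $v_i'\notin B$, its two bits are $\kappa_i$, and $\Pi$ is transposed on the rotated sites. For $\mathbb P^+$ the same formula holds with $p^+$, and it can be written as
\[
\Xi^+(\Omega)=\frac{\mathbb E'\prod_i(1+\Omega_{v_i}\cdot\Omega_{v'_i})}{\mathbb E'\prod_i(1+\Omega^z_{v'_i})},
\]
where $\mathbb E'$ averages over $\Lambda\setminus B$ with the inner legs deleted. The denominator is at most $2^n$. The numerator is at least $C^{-n}$, by Jensen's inequality and the bound on one-site densities. Lemma 3 now gives $|\Xi/\Xi^+-1|\le C^rhe^{-ch}\le Ce^{-ch}$. The two marginal densities on $B$ therefore agree up to a factor $1+O(e^{-ch})$. With $D^+$ defined from $\mathbb P^+$ as $D$ is from $\mathbb P$, we conclude that
\begin{equation}
|D(e,e')-D^+(e,e')|\le Ce^{-ch}\quad(e'\sim e),\qquad \mathbb E\tilde J_e^2\le C\,\mathbb E^+\tilde J_e^2 .
\label{compare}
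\end{equation}
The function $\tilde J_e$ is the same for both laws, since their conditional laws in $B_e(r)$ coincide.

Second we bound $\tilde J_e$, using an embedded Ising model~\cite{Wolff}. Under $\mathbb P^+$, condition on all $\Omega^x$, $\Omega^z$ and $|\Omega^y|$. The signs of $\Omega^y$ form a ferromagnetic Ising model without field. In its random-cluster coupling~\cite{ES}, the clusters carry independent uniform signs. Hence $\mathbb E^+\Omega^y_u\Omega^y_v=\mathbb E^+\bigl[|\Omega^y_u\Omega^y_v|\,1_{u\leftrightarrow v}\bigr]$, where $u\leftrightarrow v$ means that the sites lie in one cluster. For every $\eta>0$,
\[
\mathbb P^+(u\leftrightarrow v)\le\eta^{-2}\,\mathbb E^+\Omega^y_u\Omega^y_v+C\eta .
\]
By Lemma 2(i), this probability decays exponentially in $d(u,v)$. So the event $\mathcal E$ that the cluster of an end of $e$ leaves $B_e(r)$ has probability at most $Ce^{-cr}$. On the complement of $\mathcal E$, flip the union of the clusters of the two ends. This preserves the measure and the vectors outside $B_e(r)$, and it reverses $J_e$. Thus $\tilde J_e$ is also the conditional expectation of $J_e1_{\mathcal E}$. H\"older's inequality gives
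\begin{equation}
\mathbb E^+\tilde J_e^2\le\bigl(\mathbb E^+|J_e|^3\bigr)^{2/3}\,\mathbb P^+(\mathcal E)^{1/3}\le Ce^{-cr}.
\label{small}
\end{equation}

Third we use rotation invariance. The leg factors of $\mathbb P^+$ are invariant under rotations about $z$, so its twisted normalizing integral obeys $Z^+(\alpha+ag)=Z^+(\alpha)$. Differentiation gives
\[
\sum_{e'\subset\Lambda}D^+(e,e')\,g_{e'}=0 .
\]
If $e'$ is not near $e$, then $|D^+(e,e')|=|\mathbb E^+\tilde J_eJ_{e'}|\le Ce^{-cr}$ by Eq.~(\ref{small}). There are at most $Ch^2$ such edges in $\Lambda$. Therefore
\[
\Bigl|\sum_{e'\sim e}D^+(e,e')\,g_{e'}\Bigr|\le Ch^2e^{-cr}\max_{|x'-x|\le h}|g_{x'}| .
\]
Equation~(\ref{compare}) transfers this bound to $D$. Equations~(\ref{compare}) and (\ref{small}) also give $|\mathbb E\tilde J_e\tilde J_{e'}|\le Ce^{-cr}$. Absorbing the powers of $h$ into the exponential proves Eq.~(\ref{row}). $\square$
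\medskip

Part (b) now follows from the single-mode bound~\cite{Feynman}. The vector $\phi_q=\sum_xe^{iqx}S^z_x\psi$ has spin one and momentum $q$, and its squared norm is $L\,\mathcal S(q)$. Apply Lemma 4 to $\cos qx$ and $\sin qx$, and use that $\Gamma$ and $\psi$ are real. Together with (c), this gives
\begin{equation}
\frac{\langle\phi_q|(1-\Gamma)|\phi_q\rangle}{\langle\phi_q|\phi_q\rangle}\le\frac{Cq^2}{\mathcal S(q)}\le C|q| .
\end{equation}
Some eigenvalue $e^{-\xi/2}$ of $\Gamma$ in this sector is therefore at least $1-C|q|$. Taking $q=2\pi/L$ bounds the singlet-triplet gap, and the theorem is proved.

Let us compare the result with the CFT picture. For the $SU(2)_1$ theory one expects $\mathcal S(q)\simeq|q|/4\pi$ and $F(\ell)\simeq(\ln\ell)/2\pi^2$~\cite{Song}. The two explicit constants in Eq.~(\ref{fluct}) are exactly these values. Since $\psi$ is a singlet, $F(\ell)\le2\sum_{r=1}^{L/2}r|G(r)|$, and so
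\begin{equation}
\sum_{r=1}^{L/2}r\,|G(r)|\ge\frac{\ln L}{4\pi^2}-C .
\end{equation}
The spin correlations of the leading Schmidt vector thus cannot decay as any power faster than $r^{-2}$. Symmetry alone does not imply this. The Majumdar-Ghosh chain~\cite{MG} has the same symmetries as $K$, but it has a spin gap and $\mathcal S(q)=O(q^2)$. The theorem excludes such a gapped dimerized phase for the VBS entanglement spectrum.

The bound (b) also holds on the infinite cylinder. Apply Lemma 3 to the first $R$ rows of $A$, with the cut edges as inner legs and the remaining rows as $Q$. It shows that $\Gamma$ converges as $M\to\infty$ at fixed $L$. The largest eigenvalue in each symmetry sector is continuous, so the bound passes to the limit.

Our estimates are one-sided. We have not proved matching lower bounds on the levels, upper bounds on the correlations, or the value of the central charge. The full identification of $K$ with the $SU(2)_1$ theory therefore remains open.

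In summary, the square-lattice VBS state is the thermofield double of a gapless spin-1/2 chain. This chain has a singlet ground state and triplet levels below a linear dispersion, and its spin fluctuations are at least those predicted by the CFT. The Lee-Yang property of the network controls both the fluctuations along the cut and the influence of the cut on the bulk.

\end{document}
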